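# Newman's problem on the rate of Müntz rational approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. J. Newman asked whether quotients of linear combinations of any $n$ powers $x^{\lambda_1},\dots,x^{\lambda_n}$ approximate every $f\in C[0,1]$ to within $C\,\omega(f,1/n)$. We prove that they do, with $C=6$ and with no condition on the exponents. We also prove the $L^p$ analogue, and the uniform rate $O(1/n)$ whenever $f'\in L\log L$. On the Lipschitz class the order $1/n$ is exact for every choice of exponents. The proof uses contour integrals to factor an exponential sum with prescribed zeros as a polynomial times a positive function, and shows that the positive factor depends monotonically on the zeros.

## 1. Introduction

Let $\Lambda=\{\lambda_1<\dots<\lambda_n\}\subset\mathbb R$, and let $M(\Lambda)$ be the real span of $x^{\lambda_1},\dots,x^{\lambda_n}$. Call $Q\in M(\Lambda)$ *admissible* if $x^{-\lambda_1}Q(x)$, extended continuously to $x=0$, is positive on $[0,1]$. The Müntz rational functions are
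$$
\mathcal R(\Lambda)=\{P/Q:\ P,Q\in M(\Lambda),\ Q\text{ admissible}\}\subset C[0,1].
$$
Put
$$
E_\Lambda(f)_p=\inf_{R\in\mathcal R(\Lambda)}\|f-R\|_{L^p[0,1]},\qquad E_\Lambda(f)=E_\Lambda(f)_\infty .
$$
We write $\omega(f,\delta)$ and $\omega(f,\delta)_p$ for the uniform and $L^p$ moduli of continuity.

### The problem and previous results

Somorjai [13] and Bak and Newman [2] proved that the Müntz rational functions formed from any infinite sequence of distinct nonnegative exponents are dense in $C[0,1]$. Thus no Müntz condition is needed once division is allowed. Newman [9] asked for the quantitative form of this theorem:

> Does $E_\Lambda(f)\le C\,\omega(f,1/n)$ hold for every $f\in C[0,1]$, whatever the $n$ exponents are?

Bak [1] proved this estimate under a gap condition of the form $\lambda_{k+1}-\lambda_k\ge ck$. Under such conditions it was extended to $L^p$ by Xiao and Zhou [14]. Further partial results are due to Zhou [16] and to von Golitschek and Leviatan [7]. For special function classes in Orlicz spaces see [15]. To my knowledge, all earlier results either restrict the exponents or give a weaker rate. These works are cited for context only: I did not have access to their full texts, and none is used below.

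The question cannot be settled by the Chebyshev property of $M(\Lambda)$ alone. For general Markov systems, density of the quotients can fail (Borwein and Shekhtman [3]), and so can the rate conjectured by Newman (Zhou [17]).

### New results

In the following statements, $\Lambda$ is an arbitrary set of $n\ge1$ real numbers and $C$ denotes an absolute constant.

**Theorem 1.** *For every $f\in C[0,1]$,*
$$
E_\Lambda(f)\le 2\,\omega(f,3/n)\le 6\,\omega(f,1/n).
$$
*This bound is achieved by a positive linear operator whose denominator does not depend on $f$.*

*For $1\le p<\infty$, we have $E_\Lambda(f)_p\le 20\|f'\|_p/n$ for $f\in W^{1,p}[0,1]$, and*
$$
E_\Lambda(f)_p\le C\,\omega(f,1/n)_p\qquad (f\in L^p[0,1]).
$$

This answers Newman's question. If the denominator may depend on $f$, the rate $1/n$ holds far beyond the Lipschitz class.

**Theorem 2.** *If $f$ is absolutely continuous and $V=\int_0^1|f'|>0$, then*
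$$
E_\Lambda(f)\le \frac Cn\int_0^1|f'(x)|\log\Big(e+\frac{|f'(x)|}{V}\Big)\,dx .
$$
*Consequently, if $f$ is Hölder continuous and of bounded variation, then $E_\Lambda(f)=O(n^{-1}\log n)$, uniformly in $\Lambda$.*

For ordinary rational functions, that is, for $\Lambda=\{0,1,\dots,n-1\}$, the $L\log L$ estimate is due to Pekarskii [10]; see also DeVore [5]. Theorem 2 shows that it holds for every set of exponents.

The order $1/n$ cannot be improved for any $\Lambda$. Nor can additional smoothness improve it uniformly in $\Lambda$.

**Theorem 3.** (a) *For every $\Lambda$ and every $1\le p<\infty$,*
$$
\sup_{\|f'\|_\infty\le1}E_\Lambda(f)\ge\frac1{2n},\qquad \sup_{\|f'\|_\infty\le1}E_\Lambda(f)_p\ge\frac1{80n}.
$$
(b) *For every $f\in C[0,1]$ and every $n$,*
$$
\sup_{|\Lambda|=n}E_\Lambda(f)\ge\frac{\max f-\min f}{2n}.
$$

In particular, for every $\Lambda$ the worst uniform error over $1$-Lipschitz functions lies between $1/(2n)$ and $6/n$.

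### Method

The contour integrals in §2 are of the kind used by Branquinho, Díaz, Foulquié-Moreno, Mañas and Wolfs [4, §3] for multiple orthogonal polynomials. They encode a linear form in powers as a contour integral with poles at the exponents. Dually, they read orthogonality conditions as prescribed zeros of a Mellin transform, which then factors as a polynomial times a gamma factor.

Our factorization is analogous, with the variable and the exponent interchanged. The function $\sum a_ie^{\lambda_it}$ is the Mellin transform $\int y^t\,d\mu(y)$ of the signed measure $\mu=\sum a_i\delta_{e^{\lambda_i}}$. Prescribing multiple zeros imposes multiple orthogonality conditions on $\mu$. The transform again factors as a polynomial times a cofactor, which is now a determinant of contour integrals (§2).

In [4] the gamma factor does not depend on the position of the zeros, so it would cancel in a quotient. Our cofactor does depend on them. The main new step is that the dependence is monotone, in the favourable direction (§3). This gives partitions of unity in $\mathcal R(\Lambda)$ that are at least as well localized as Shepard's inverse distance weights [12] (§4).

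We use Laguerre's form of Descartes' rule of signs [11, Part V, Problem 77]:

**(D)** *Let $\mu_1<\dots<\mu_N$, and let $c_1,\dots,c_N$ be real and not all zero. The number of real zeros of $\sum c_ie^{\mu_it}$, counted with multiplicity, is at most the number of sign changes in $(c_1,\dots,c_N)$, zero terms being omitted.*

The uniform estimate in Theorem 1 needs no other outside result.

## 2. Exponential sums with prescribed zeros

In §§2–3 let $n\ge2$, and let $\mathcal E$ be the real span of $e^{\lambda_1t},\dots,e^{\lambda_nt}$. For $t_1,\dots,t_n\in\mathbb C$, not necessarily distinct, define
$$
H(t_1,\dots,t_n)=\det\left[\frac1{2\pi\mathrm i}\oint\frac{e^{\lambda_iw}\,dw}{(w-t_1)\cdots(w-t_j)}\right]_{i,j=1}^n ,
$$
where the contour is a positively oriented circle enclosing all the $t_b$. This is an entire function of $(t_1,\dots,t_n)$.

**Lemma 4.** *The function $H$ is symmetric, and it is positive on $\mathbb R^n$. For every $\tau\in\mathbb R^{n-1}$, the function*
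$$
F_\tau(t)=H(t,\tau)\prod_{b=1}^{n-1}(t-\tau_b) \tag{1}
$$
*belongs to $\mathcal E$, and all $n$ of its coefficients are nonzero.*

*Proof.* Suppose first that the $t_b$ are distinct. By the residue theorem, column $j$ is a linear combination of the vectors $(e^{\lambda_it_b})_i$ with $b\le j$. The coefficient for $b=j$ is $\prod_{a<j}(t_j-t_a)^{-1}$. Hence
$$
H(t_1,\dots,t_n)=\frac{\det[e^{\lambda_it_j}]}{\prod_{a<b}(t_b-t_a)} . \tag{2}
$$
By continuity, $H$ is symmetric everywhere and real on $\mathbb R^n$.

Suppose that $H$ vanishes at a real point $(t_1,\dots,t_n)$. A linear relation between the rows gives a nonzero $F\in\mathcal E$ with
$$
\oint\frac{F(w)\,dw}{(w-t_1)\cdots(w-t_j)}=0\qquad(j=1,\dots,n).
$$
By Cauchy's formula and induction on $j$, each integrand is entire. Thus $F$ has $n$ real zeros, counted with multiplicity, contrary to (D). So $H$ has no zero on $\mathbb R^n$. Since $H(0,\dots,0)=\det[\lambda_i^{j-1}/(j-1)!]>0$, it is positive there.

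If the $\tau_b$ are distinct, expanding the determinant in (2) along its first column shows that $F_\tau\in\mathcal E$. The general case follows by continuity, since $\mathcal E$ is finite dimensional. Finally, $F_\tau$ is nonzero and has $n-1$ real zeros. By (D) its coefficients have $n-1$ sign changes, so none of them vanishes. ∎

## 3. Monotone dependence on the zeros

**Theorem 5.** *Let $\tau,\tau'\in\mathbb R^{n-1}$ with $\tau_b\le\tau_b'$ for all $b$. Then*
$$
t\longmapsto \frac{H(t,\tau')}{H(t,\tau)}
$$
*is nonincreasing on $\mathbb R$.*

By the Harish-Chandra–Itzykson–Zuber formula, (2) is a constant multiple of a unitary orbital integral. Theorem 5 says that the logarithm of this integral is submodular. We do not need this interpretation.

A function $tA(t)+B(t)$ with $A,B\in\mathcal E$ can have as many as $2n-1$ real zeros. The proof rests on the fact that it has far fewer when $A$ has many.

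**Lemma 6.** *Let $A,B\in\mathcal E$. Suppose that all $n$ coefficients of $A$ are nonzero and that $A$ has at least $n-2$ real zeros. Then $G(t)=tA(t)+B(t)$ changes sign at most $n+1$ times on $\mathbb R$.*

*Proof.* Write $A=\sum a_ie^{\lambda_it}$ and $B=\sum b_ie^{\lambda_it}$. By (D), the sequence $(a_i)$ has at least $n-2$ sign changes. So $a_ia_{i+1}>0$ for at most one index $i$.

For $\varepsilon>0$ put
$$
G_\varepsilon(t)=\frac{e^{\varepsilon t}-1}{\varepsilon}A(t)+B(t)
=\sum_{i=1}^n\Big[\Big(b_i-\frac{a_i}\varepsilon\Big)e^{\lambda_it}+\frac{a_i}\varepsilon e^{(\lambda_i+\varepsilon)t}\Big].
$$
For small $\varepsilon$, the coefficients, listed by increasing exponent, have the signs of
$$
-a_1,\ a_1,\ -a_2,\ a_2,\ \dots,\ -a_n,\ a_n .
$$
There are $n$ sign changes inside the pairs. There is a sign change between $a_i$ and $-a_{i+1}$ only if $a_ia_{i+1}>0$. By (D), $G_\varepsilon$ therefore has at most $n+1$ real zeros.

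If $G$ took nonzero values of alternating sign at $n+3$ points, so would $G_\varepsilon$ for small $\varepsilon$, because $G_\varepsilon\to G$ pointwise. Then $G_\varepsilon$ would have $n+2$ zeros, a contradiction. ∎

*Proof of Theorem 5.* We may change one coordinate at a time. By symmetry it suffices to treat $\tau=(s,z)$ and $\tau'=(s',z)$, where $s<s'$ and $z\in\mathbb R^{n-2}$. By continuity we may assume that the $n$ numbers $s,s',z_1,\dots,z_{n-2}$ are distinct. Put
$$
\rho(t)=\frac{H(t,\tau')}{H(t,\tau)} .
$$
This function is positive and real analytic on $\mathbb R$.

*Step 1: $\rho$ is monotone.* Suppose not. Then there are $y_1<y_2<y_3$ such that $\rho(y_2)$ is strictly larger than both $\rho(y_1)$ and $\rho(y_3)$, or strictly smaller than both. For all $c$ in some open interval, $\rho-c$ then has a zero of odd order in $(y_1,y_2)$ and another in $(y_2,y_3)$.

Choose such a $c$ with two further properties:

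- $c$ differs from the values of $\rho$ at $s,s',z_1,\dots,z_{n-2}$;
- all coefficients of $A=F_{\tau'}-cF_\tau$ are nonzero.

These requirements exclude only finitely many $c$, because the coefficients of $F_\tau$ are nonzero.

The function $A$ vanishes at $z_1,\dots,z_{n-2}$. Consider
$$
G(t)=(t-s)F_{\tau'}(t)-c\,(t-s')F_\tau(t).
$$
It has the form $tA(t)+B(t)$ with $B\in\mathcal E$, so by Lemma 6 it changes sign at most $n+1$ times. On the other hand, (1) gives
$$
G(t)=(t-s)(t-s')\prod_{b=1}^{n-2}(t-z_b)\cdot H(t,\tau)\,\big(\rho(t)-c\big).
$$
This has at least $n+2$ distinct zeros of odd order, a contradiction.

*Step 2: the direction.* Let $L\ne0$ be the ratio of the coefficients of $e^{\lambda_nt}$ in $F_{\tau'}$ and $F_\tau$, and let $\gamma=\lambda_n-\lambda_{n-1}>0$. As $t\to+\infty$,
$$
\rho(t)=\frac{t-s}{t-s'}\cdot\frac{F_{\tau'}(t)}{F_\tau(t)}
=\Big(1+\frac{s'-s}{t-s'}\Big)\big(L+O(e^{-\gamma t})\big).
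$$
Since $\rho>0$, we have $L>0$. Thus $\rho(t)\to L$, and $\rho(t)>L$ for all large $t$. A monotone function with these two properties is nonincreasing. ∎

## 4. Rational partitions of unity

We use the change of variable
$$
x=X(u)=e^{1-1/u}\quad(0<u\le1),\qquad X(0)=0 .
$$
The map $X$ is an increasing $C^1$ bijection of $[0,1]$, and
$$
0\le X'(u)=u^{-2}e^{1-1/u}\le 4/e<3/2. \tag{3}
$$
It is chosen so that $\log x$ is a Möbius function of $u$.

**Proposition 7.** *Let $m=\lceil n/4\rceil$ and $0=v_0<v_1<\dots<v_m=1$. Let $u_k$ be the midpoint of $I_k=[v_{k-1},v_k]$, and let $w_1,\dots,w_m>0$. There are $P_1,\dots,P_m\in M(\Lambda)$, with $Q=\sum P_k$ admissible, such that the functions $W_k=(P_k/Q)\circ X$ satisfy $W_k\ge0$, $\sum_kW_k=1$, and*
$$
W_k(u)\le\frac{w_k}{w_j}\Big(\frac{u-u_j}{u-u_k}\Big)^4W_j(u)\qquad(u\in I_j,\ k\ne j). \tag{4}
$$

*Proof.* If $m=1$, take $P_1=x^{\lambda_1}$. Otherwise, after discarding at most three of the largest exponents, we may assume that $n-1=4(m-1)$.

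Write $t=\log X(u)=1-1/u$. Put $t_k=1-1/u_k$ for $1\le k\le m$, and $s_k=1-1/v_k$ for $1\le k<m$. Let $\tau^k\in\mathbb R^{n-1}$ consist of four copies of each $t_i$ with $i\ne k$. Define
$$
h_k(t)=\kappa_kH(t,\tau^k),
$$
where the constants $\kappa_k>0$ are chosen successively so that $h_k(s_k)=h_{k+1}(s_k)$ for $1\le k<m$.

Up to order, $\tau^k$ is obtained from $\tau^{k+1}$ by replacing four copies of $t_k$ with the larger number $t_{k+1}$. By Theorem 5, $h_k/h_{k+1}$ is nonincreasing. Therefore
$$
h_k(t)\ge h_{k+1}(t)\quad(t\le s_k),\qquad h_k(t)\le h_{k+1}(t)\quad(t\ge s_k).
$$
It follows that, for $u\in I_j\setminus\{0\}$,
$$
h_1(t)\le\dots\le h_j(t)\ge\dots\ge h_m(t). \tag{5}
$$

Now define
$$
P_k(e^t)=w_k\,u_k^{-4}\,h_k(t)\prod_{i\ne k}(t-t_i)^4\qquad(t\in\mathbb R).
$$
This is a positive multiple of $F_{\tau^k}(t)$, so $P_k\in M(\Lambda)$ by Lemma 4. The $P_k$ are nonnegative and have no common zero in $(0,1]$. The coefficient of $x^{\lambda_1}$ in $P_k$ is nonzero by Lemma 4, and so it is positive. Hence $Q=\sum P_k$ is admissible.

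We have $t-t_k=(u-u_k)/(uu_k)$. For $u\in I_j\setminus\{0\}$ and $k\neq j$ this gives
$$
\frac{W_k(u)}{W_j(u)}=\frac{w_k}{w_j}\Big(\frac{u-u_j}{u-u_k}\Big)^4\frac{h_k(t)}{h_j(t)} .
$$
Now (4) follows from (5), and at $u=0$ by continuity. ∎

Given $f\in C[0,1]$, put $g=f\circ X$ and
$$
R=\frac{\sum_k f(X(u_k))\,P_k}{Q}\in\mathcal R(\Lambda),\qquad Tg=R\circ X=\sum_kg(u_k)W_k .
$$
Then $\|f-R\|_\infty=\|g-Tg\|_\infty$, and
$$
|g(u)-Tg(u)|\le\sum_k|g(u)-g(u_k)|\,W_k(u). \tag{6}
$$

## 5. Proof of Theorem 1

Apply Proposition 7 with $v_k=k/m$ and $w_k=1$. The map $f\mapsto R$ is positive and linear, and $Q$ does not depend on $f$. Put $\delta=1/(2m)\le2/n$.

Fix $u\in I_j$, and let $d=|u-u_j|\le\delta$. The distances from $u$ to the other nodes occupy distinct positions in the list
$$
2\delta-d,\quad 2\delta+d,\quad 4\delta-d,\quad 4\delta+d,\quad\dots,
$$
whose $q$-th entry lies in $[q\delta,(q+1)\delta]$. Let $q_k\ge1$ be the position belonging to $u_k$, and set $q_j=0$. The integers $q_k$ are distinct. Using (4), we obtain
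$$
|u-u_k|\le(q_k+1)\delta\quad\text{for all }k,\qquad W_k(u)\le q_k^{-4}W_j(u)\quad\text{for }k\ne j. \tag{7}
$$

**The uniform norm.** If $q_k=1$, then $W_k(u)\le W_j(u)$, and so $W_k(u)\le1/2$. By (6) and (7),
$$
|g(u)-Tg(u)|\le\omega(g,\delta)\sum_k(1+q_k)W_k(u)
\le\omega(g,\delta)\Big(1+\frac12+\sum_{q\ge2}q^{-3}\Big)\le2\,\omega(g,\delta).
$$
By (3),
$$
\omega(g,\delta)\le\omega(f,3\delta/2)\le\omega(f,3/n)\le3\,\omega(f,1/n).
$$
This proves the first assertion.

**The $L^p$ norm.** Let $f\in W^{1,p}[0,1]$. Then $g$ is absolutely continuous. Extend $g'$ by zero outside $[0,1]$. By (6) and (7),
$$
|g(u)-Tg(u)|\le\sum_{q\ge0}\max(1,q)^{-4}\int_{|v-u|\le(q+1)\delta}|g'(v)|\,dv .
$$
Young's convolution inequality gives
$$
\|g-Tg\|_p\le2\delta\big(1+\zeta(3)+\zeta(4)\big)\|g'\|_p\le\tfrac{20}3\,\delta\,\|g'\|_p .
$$
Changing variables and using (3), we have
$$
\|f-R\|_p\le(3/2)^{1/p}\|g-Tg\|_p,\qquad \|g'\|_p\le(3/2)^{1-1/p}\|f'\|_p .
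$$
Hence $\|f-R\|_p\le10\,\delta\|f'\|_p\le20\|f'\|_p/n$.

For a general $f\in L^p[0,1]$ it follows that
$$
E_\Lambda(f)_p\le20\inf_{\varphi\in W^{1,p}}\Big(\|f-\varphi\|_p+\frac1n\|\varphi'\|_p\Big).
$$
The infimum is at most $C\,\omega(f,1/n)_p$, by the standard equivalence of this $K$-functional with the modulus of continuity [6, Chapter 6, Theorem 2.4]. ∎

## 6. Proof of Theorem 2

We choose the partition by means of a maximal function, an idea of DeVore [5]. For a nonnegative $G\in L^1[0,1]$ let
$$
G^*(u)=\sup_{J\ni u}\frac1{|J|}\int_JG,
$$
the supremum being over intervals $J\subset[0,1]$. We use the Hardy–Littlewood $L\log L$ inequality [8] in its homogeneous form: if $\|G\|_1>0$, then
$$
\|G^*\|_1\le C\int_0^1G\,\log\big(e+G/\|G\|_1\big). \tag{8}
$$

Assume that the integral in Theorem 2 is finite. Let $g=f\circ X$ and $G=|g'|$, so that $\|G\|_1=V$. By (8), (3) and a change of variables,
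$$
\|G^*\|_1\le C\int_0^1|f'|\log\Big(e+\frac{3|f'|}{2V}\Big)
\le \frac{3C}2\int_0^1|f'|\log\Big(e+\frac{|f'|}{V}\Big). \tag{9}
$$

Let $\varepsilon=\|G^*\|_1/m$. Choose the partition so that $\int_{I_k}G^*=\varepsilon$ for every $k$, and write $\ell_k=|I_k|$. If an interval $J\subset[0,1]$ contains $I_k$, then
$$
\int_JG\le|J|\inf_{I_k}G^*\le\varepsilon\,\frac{|J|}{\ell_k}. \tag{10}
$$
Apply Proposition 7 with $w_k=\ell_k^2$. Fix $u\in I_j$, put $D_k=|u-u_k|$, and split the sum (6) into two parts.

*Terms with $D_k\le\ell_j$.* The smallest interval containing $I_j$ and $u_k$ has length at most $2\ell_j$. By (10), $|g(u)-g(u_k)|\le2\varepsilon$. Since $\sum W_k=1$, these terms contribute at most $2\varepsilon$.

*Terms with $D_k>\ell_j$.* Here $k\ne j$, so $D_k\ge\ell_k/2$. The smallest interval containing $I_k$ and $u$ has length at most $2D_k$. By (10) and (4),
$$
|g(u)-g(u_k)|\le\frac{2\varepsilon D_k}{\ell_k},\qquad W_k(u)\le\frac{\ell_j^2\ell_k^2}{16D_k^4}.
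$$
Let $I_k'$ be the half of $I_k$ farther from $u$. It has length $\ell_k/2$, and $D_k\le|v-u|\le2D_k$ for $v\in I_k'$. Therefore
$$
|g(u)-g(u_k)|\,W_k(u)\le\frac{\varepsilon\,\ell_j^2\,\ell_k}{8D_k^3}\le2\varepsilon\ell_j^2\int_{I_k'}\frac{dv}{|v-u|^3}.
$$
The intervals $I_k'$ do not overlap, and they lie in $\{v:|v-u|>\ell_j\}$. The integral of $|v-u|^{-3}$ over that set is $\ell_j^{-2}$. So these terms also contribute at most $2\varepsilon$.

Altogether $E_\Lambda(f)\le4\varepsilon\le16\|G^*\|_1/n$. With (9), this proves the first assertion.

Now let $f$ be continuous with finite total variation $V$. Let $f_N$ be its piecewise linear interpolant at the points $i/N$. Then $\|f-f_N\|_\infty\le\omega(f,1/N)$. The total variation $V_N$ of $f_N$ is at most $V$, and $|f_N'|\le NV_N$. Apply the first assertion to $f_N$; if $V_N=0$, then $f_N$ is constant and already lies in $\mathcal R(\Lambda)$. We get
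$$
E_\Lambda(f)\le\omega(f,1/N)+\frac{CV\log(e+N)}n\qquad(N=1,2,\dots).
$$
If $f$ is Hölder continuous of order $\alpha$, take $N=\lceil n^{1/\alpha}\rceil$. ∎

## 7. Proof of Theorem 3

**(a)** By (D), a nonzero $R\in\mathcal R(\Lambda)$ has at most $n-1$ zeros in $(0,1)$.

Let $f$ be the piecewise linear function with nodes $i/n$ and values $f(i/n)=(-1)^i/(2n)$, for $0\le i\le n$. Then $\|f'\|_\infty=1$. If $\|f-R\|_\infty<1/(2n)$, then $R$ alternates in sign at these $n+1$ nodes and has $n$ zeros in $(0,1)$. This is impossible.

For the $L^p$ bound take $f(x)=\sin(4\pi nx)/(4\pi n)$, which has $2n$ full periods in $[0,1]$. Any $R\in\mathcal R(\Lambda)$ has no sign change on at least $n$ of these periods. On each such period, $\int|f-R|$ is at least the area of one half-wave, which is $2/(4\pi n)^2$. Hence
$$
\|f-R\|_p\ge\|f-R\|_1\ge\frac1{8\pi^2n}\ge\frac1{80n}.
$$

**(b)** We may assume that $f$ is not constant. Let $0<\eta<(\max f-\min f)/(2n)$. By the intermediate value theorem and continuity, there are nondegenerate closed intervals $J_0,\dots,J_n\subset(0,1]$ and a number $\sigma>0$ such that
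$$
|f(x)-f(y)|\ge2\eta+\sigma\qquad(x\in J_a,\ y\in J_b,\ a\ne b).
$$
Let all gaps $\lambda_{i+1}-\lambda_i$ be at least $\gamma>n$. We show that $E_\Lambda(f)\ge\eta$ once $\gamma$ is large enough in terms of $f$, $n$ and $\eta$.

Suppose that $R=P/Q\in\mathcal R(\Lambda)$ and $\|f-R\|_\infty\le\eta$. Write
$$
(P(x),Q(x))=\sum_{i=1}^n\mathbf c_i\,x^{\lambda_i},\qquad \mathbf c_i\in\mathbb R^2 .
$$
For any two nonzero terms of this sum, the ratio of their Euclidean norms lies in $[1/\gamma,\gamma]$ only when $\log x$ belongs to an interval of length at most $2\gamma^{-1}\log\gamma$. There are fewer than $n^2$ such intervals. So for large $\gamma$, each $J_a$ contains a point at which one term has norm at least $\gamma$ times that of every other term.

Two of these $n+1$ points, say $x$ and $y$, have the same dominant index $i$. At both points the vector $(P,Q)$, which is a positive multiple of $(R,1)$, makes an angle at most $\arcsin(n/\gamma)$ with $\mathbf c_i$. Thus
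$$
|\arctan R(x)-\arctan R(y)|\le2\arcsin(n/\gamma).
$$
But $|R(x)-R(y)|\ge\sigma$ and $|R|\le\|f\|_\infty+\eta$. So the left side is at least $\sigma/\big(1+(\|f\|_\infty+\eta)^2\big)$, which is a contradiction for large $\gamma$. Letting $\eta$ increase to $(\max f-\min f)/(2n)$ completes the proof. ∎
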